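\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill $\Box$\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Entropy based Consistent Hashing in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consistent hash function, or sparse partition, divides $\R^d$ into buckets of diameter at most $\Delta$ so that every set of diameter $\Delta/\Gamma$ meets at most $\Lambda$ buckets. In Euclidean space the best possible $\Lambda$ is $e^{\Theta(d/\Gamma)}$, up to a factor polynomial in $d$. The known functions that attain this tradeoff take exponential time to evaluate. Those that run in polynomial time need $\Gamma$ to be about $d^{3/2}$ before $\Lambda$ becomes polynomial.

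We attain $\Lambda=\poly(d)\,e^{O(d/\Gamma)}$ with a hash function that is constructed and evaluated in $\poly(d)$ time. With high probability the bound holds for all sets and all $\Gamma\ge1$ at once. In particular $\Lambda$ is polynomial at the optimal gap $\Gamma=O(d/\log d)$. For an arbitrary norm we get polynomial evaluation time at the cost of a factor $O(\log d)$ in $\Gamma$. As in Panigrahy's entropy based hashing, we find the bucket of a point by guessing. Our buckets come from a convex body that is as round as a ball on average, although its entropy is only $O(\log d)$ bits below that of the product of its two halves.
\end{abstract}

\section{Introduction}

This paper is about hashing the points of a high dimensional space so that each small region is spread over only a few buckets. A map $H$ on $\R^d$ is a \emph{$\Gamma$-gap $\Lambda$-consistent hash} at scale $\Delta$ if each bucket $H^{-1}(y)$ has diameter at most $\Delta$, and each set of diameter at most $\Delta/\Gamma$ meets at most $\Lambda$ buckets. Such partitions were introduced for general metrics by Jia et al.\ \cite{JLNRS05}. Czumaj et al.\ \cite{CFJKVY22} asked in addition that $H$ have a short description, chosen before any data is seen. In this form they have been applied to streaming facility location \cite{CFJKVY22}, massively parallel clustering \cite{CGJKV24}, $k$-center \cite{FJL25} and dynamic $k$-means \cite{BCF25}.

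If running time is ignored, the problem is well understood. Filtser \cite{F20} showed that $\Lambda\ge e^{\Omega(d/\Gamma)}$ is necessary in Euclidean space. A function with $\Lambda=\poly(d)\,e^{O(d/\Gamma)}$ is given in \cite{CFJKVY22}; it can be evaluated in polynomial space, but takes time exponential in $d$. The fast constructions are weaker. One can have $\Lambda=d+1$ with $\Gamma=O(d^{3/2})$ \cite{DGK21,CFJKVY22}. Filtser et al.\ \cite{FJL25} showed that for a randomly shifted grid, a fixed set meets $\poly(d)\,e^{O(d/\Gamma^{2/3})}$ buckets in expectation. One may also split the coordinates into blocks of size $b$ and spend exponential time on each block, as is done for separating decompositions in \cite{KPP26}. A product of $d/b$ partitions has $\Lambda\ge2^{d/b}$, so this helps only when $\Gamma$ is small.

For a concrete comparison, suppose that $\Lambda$ must be polynomial in $d$, as it must in a streaming algorithm with $\poly(d)$ space. Then the optimal gap is $\Theta(d/\log d)$, while the polynomial time constructions need $d^{3/2}$ up to logarithmic factors. In the applications the gap governs the approximation ratio. These works leave open whether the optimal tradeoff can be had in polynomial time. We show that it can, and that within a factor $O(\log d)$ it can be had in every norm.

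Our problem is related to an idea of Panigrahy \cite{P06} from nearest neighbor search. He observed that a value of entropy $I$ can be found with about $2^I$ random guesses. The number of buckets that matter near a query is therefore governed by an entropy, and this entropy is small if one conditions on the exact position of the query. Two volume ratios in our construction can be read in a similar way.

Scatter centers in space so that a translate of a symmetric convex body $B$ holds polynomially many of them, and hash $x$ to a center in $x+B$. The entropy of a uniform point of $B$ is $\log\vol(B)$. If $x$ ranges over a small ball $T$, the number of centers that can occur is about
\[
\poly(d)\cdot2^{\log\vol(B+T)-\log\vol(B)} .
\]
So the first requirement is that perturbing a point of $B$ adds little entropy. The second ratio arises in finding a center. We recursively list centers for each half of the coordinates of $x$, and try pairs of them as guesses. If $B_0$ and $B_1$ are the bodies used for the two halves, the number of guesses per success is
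\[
2^{\log\vol(B_0\times B_1)-\log\vol(B)} .
\]
For the cube the second exponent is zero but the first is too large. For the Euclidean ball the first is optimal but the second is about $d/2$. We give an explicit body for which the first is optimal up to a constant and the second is $O(\log d)$. It is the unit ball of an iterated $\ell_q$ sum in which $q$ doubles with the dimension. The centers produced by the recursion are far from independent, and much of the proof goes into showing that they still behave well around every point of space.

Several ingredients come from earlier work. Partitions by randomly placed bodies appear in \cite{CCGGP98,AI06}. Replacing the given ball by an auxiliary body of small surface area is central to the work of Naor \cite{N24}; see also \cite{KORW08}. Those works bound the probability of separating two points, whereas we must control all points of a ball together. Merging and filtering lists along a tree is familiar from Wagner's birthday algorithm \cite{W02} and from divide-and-conquer Monte Carlo \cite{LJN17}. Our tail bound follows the moment method for subgraph counts \cite{JOR04}.

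The polynomial factors in our bounds are large, and we make no claim of practicality. For general norms we do not know whether the extra $\log d$ can be removed.

\section{Results}\label{secresults}

By adding coordinates we may assume that $d$ is a power of two and exceeds an absolute constant. We write $\log$ for the base two logarithm, $|z|$ for the Euclidean norm, and $\|z\|$ for the norm in which we want to hash. The unit ball of $\|\cdot\|$ is $K$.

\begin{itemize}
\item The tree: The $d$ coordinates are the leaves of a complete binary tree. An internal node $v$ has children $v0$ and $v1$. The $b_v$ coordinates under $v$ span a space $\R^v$, and $z_v$ and $K_v$ are the projections of $z$ and $K$ to it. At the root we omit the subscript.

\item $m,M$: Let $m$ be the least power of two with $m\ge\log d$. Let $M$ be the least power of two with $M\ge8d^4e^{12m}$, so $M=\poly(d)$. A \emph{grid point} is a point whose coordinates are multiples of $1/M$.

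\item $N_v,B_v$: At a leaf, $N_v$ is the absolute value. At an internal node,
\[
N_v(z)=\bigl(N_{v0}(z_{v0})^{q_v}+N_{v1}(z_{v1})^{q_v}\bigr)^{1/q_v},
\qquad q_v=\max\Bigl(2,\frac{b_v}{2m}\Bigr).
\]
This is a norm on $\R^v$, and $B_v$ is its unit ball.
\end{itemize}

{\bf Construction of the centers:}
For each node choose a power of two $P_v$, equal to $1$ at the leaves, such that
\begin{equation}\label{eqdensity}
M\le P_v\,M^{b_v}\,\vol(B_v)\le4M .
\end{equation}
For each internal node draw a random function $\xi_v$ from the grid points of $\R^v$ to $\{0,1\}$. It depends only on the coordinates modulo $16d^2$. Its values at distinct residues are $d^2$-wise independent, and each is $1$ with probability $p_v=P_v/(P_{v0}P_{v1})$. Different nodes are independent. At a leaf let $C_v$ be the set of all grid points, and at an internal node let
\[
C_v=\{y\in C_{v0}\times C_{v1}:\ \xi_v(y)=1\}.
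\]
A grid point thus belongs to $C_v$ with probability $P_v$. Make $J=28d^2$ independent copies of the whole construction, and let $\mathcal C$ be the union of their root sets. Only the functions $\xi_v$ are stored.

\medskip
{\bf Hashing Algorithm:}
Round $x$ to the nearest grid point $\hat x$. In each copy compute the lists $C_v\cap(\hat x_v+B_v)$ from the leaves upward, by testing all pairs from the lists of the two children. Let $H(x)$ be the lexicographically first $y$ in the root lists with $\|y-\hat x\|\le5/2$.

\medskip
After a suitable linear change of coordinates this algorithm gives the following.

\begin{theorem}\label{thmeuclid}
Given $d$ and $\Delta>0$, one can sample in $\poly(d)$ time a hash function $H$ on Euclidean $\R^d$ for which the following hold with probability at least $1-2^{-d}$.
\begin{enumerate}
\item Every bucket has diameter at most $\Delta$.
\item For every $\Gamma\ge1$, every set of diameter at most $\Delta/\Gamma$ meets at most $\poly(d)\,e^{O(d/\Gamma)}$ buckets.
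\item For every $x$, the value $H(x)$ is computed in $\poly(d)$ time.
\item For every ball of radius $\Delta/\Gamma$, a list that includes all buckets meeting it is computed in $\poly(d)\,e^{O(d/\Gamma)}$ time.
\end{enumerate}
\end{theorem}

Running times suppress a polynomial factor in the bit length of the input.

\begin{theorem}\label{thmnorm}
For every norm on $\R^d$ and every $\Delta>0$ there is a hash function with buckets of diameter at most $\Delta$ such that, for every $\Gamma\ge1$, every set of diameter at most $\Delta/\Gamma$ meets at most $\poly(d)\,e^{O(d\log d/\Gamma)}$ buckets. It is described by one matrix of order $O(d)$ and $\poly(d)$ further bits. It is evaluated with $\poly(d)$ arithmetic operations and evaluations of the norm. For $\ell_p$ and Schatten-$p$ norms with fixed $1<p<\infty$ the exponent is $O(d/\Gamma)$.
\end{theorem}

Every norm requires $\Lambda\ge(1+\frac1{2\Gamma})^d$ (appendix \ref{applower}). So apart from the polynomial factor, the exponent in theorem \ref{thmeuclid} is optimal up to a constant, and the one in theorem \ref{thmnorm} is optimal up to $O(\log d)$.

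Section \ref{secprelim} collects the facts about volumes that we need. Section \ref{secfixed} treats one fixed Euclidean ball, where the reason for our choice of $B$ is easiest to see. Section \ref{secgeneral} passes to all balls and all norms, proves the two theorems, and gives two applications. Section \ref{secimpl} covers arithmetic and storage.

\section{Preliminaries}\label{secprelim}

We use some further notation.

\begin{itemize}
\item $h_T$: For a compact convex set $T$ containing $0$, let $h_T(g)=\max_{z\in T}\langle g,z\rangle$. In particular $h_K$ is the dual norm of $\|\cdot\|$.

\item $w_v(T)$: For such a set $T\subseteq\R^v$, let $w_v(T)=\E\,h_T(\nabla N_v(Z))$, where $Z$ is uniform in $B_v$. We have $w_v(T+T')=w_v(T)+w_v(T')$, and $w_v(rT)=r\,w_v(T)$ for $r\ge0$.

\item $Q$: This is the cube of side $1/M$ centered at the origin, in whichever space $\R^v$ is under discussion.
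\end{itemize}

The norm $N_v$ is invariant under sign changes and monotone in the absolute values of the coordinates. Since $q_v\ge2$, induction gives $\|z\|_\infty\le N_v(z)\le|z|$. Hence $|\nabla N_v|\le1$. The gradient depends only on the direction $z/N_v(z)$.

The following two facts are standard. The first follows by using polar coordinates in each half.

\begin{fact}\label{factpolar}
Let $v$ be an internal node, let $q=q_v$ and $a=b_{v0}/q$, and let $Z$ be uniform in $B_v$. Then $\beta=N_{v0}(Z_{v0})^q/N_v(Z)^q$ has the distribution ${\rm Beta}(a,a)$. The variable $\beta$ and the directions of $Z_{v0}$ and $Z_{v1}$ are independent. These directions are distributed as the directions of uniform points of $B_{v0}$ and $B_{v1}$. Also
$\vol(B_v)=\vol(B_{v0})\,\vol(B_{v1})\,(a!)^2/(2a)!$, with factorials defined by the gamma function.
\end{fact}

In this notation the chain rule gives
\begin{equation}\label{eqchain}
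\nabla N_v(Z)=\bigl(\beta^{1-1/q}\,\nabla N_{v0}(Z_{v0}),\ (1-\beta)^{1-1/q}\,\nabla N_{v1}(Z_{v1})\bigr).
\end{equation}

\begin{fact}[\cite{FT79,Pi82}; see \cite{Pi89}]\label{factmm}
For every norm on $\R^d$ there is an invertible matrix $F$ such that, for $\theta$ uniform on the Euclidean unit sphere,
\[
\E\|F\theta\|\cdot\E\,h_K(F^{-\top}\theta)=O(\mathcal K),
\]
where $\mathcal K$ is the $K$-convexity constant of the norm. Always $\mathcal K=O(\log d)$. For $\ell_p$ and Schatten-$p$ norms with fixed $1<p<\infty$, $\mathcal K=O(1)$.
\end{fact}

{\it Guessing a point from its halves:}
We have
\[
2^{-1/q_v}(B_{v0}\times B_{v1})\subseteq B_v\subseteq B_{v0}\times B_{v1}.
\]
The second inclusion shows that the hashing algorithm computes its lists correctly. Since $b_v/q_v\le2m$, the two inclusions give
\begin{equation}\label{eqdeficit}
0\le\log\vol(B_{v0}\times B_{v1})-\log\vol(B_v)\le2m .
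\end{equation}
So a pair of independent samples from the two halves lands in $B_v$ with probability at least $4^{-m}=1/\poly(d)$. By (\ref{eqdensity}) and (\ref{eqdeficit}),
\[
\frac1{16M}\le p_v\le\frac{4\cdot4^m}{M}\le1 ,
\]
and the construction is well defined.

The next lemma bounds the entropy added by a perturbation.

\begin{lemma}\label{lemwidth}
Let $T\subseteq\R^v$ be compact and convex with $0\in T$.
\begin{enumerate}
\item[(a)] $\vol(B_v+T)\le\vol(B_v)\,e^{b_vw_v(T)}$.
\item[(b)] If $D$ is diagonal with entries in $[0,1]$, then $w_v(DT)\le w_v(T)$.
\item[(c)] If $u$ is a descendant of $v$, then $b_uw_u(T_u)\le b_vw_v(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $b=b_v$. Let $\sigma$ be the surface measure on $\partial B_v$ and $\nu$ the outer unit normal. The derivative of $\vol(B_v+tT)$ at $t=0$ is $\int h_T(\nu)\,d\sigma$. On $\partial B_v$ we have $\nabla N_v(z)=\nu/\langle z,\nu\rangle$, and the direction of a uniform point of $B_v$ has density $\langle z,\nu\rangle/(b\,\vol(B_v))$ with respect to $\sigma$. So the derivative equals $b\,\vol(B_v)\,w_v(T)$. By the Brunn--Minkowski inequality $\vol(B_v+tT)^{1/b}$ is concave in $t$, and so lies below its tangent at $0$. This gives $\vol(B_v+T)\le\vol(B_v)(1+w_v(T))^b$.

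(b) We have $h_{DT}(g)=h_T(Dg)$. The matrix $D$ is a convex combination of diagonal sign matrices, $h_T$ is convex, and the distribution of $\nabla N_v(Z)$ is invariant under sign changes.

(c) It is enough to treat the child $u=v0$. Apply (b) to the projection on $\R^u$. By (\ref{eqchain}) and fact \ref{factpolar},
\[
w_v(T)\ge\E[\beta^{1-1/q}]\,w_u(T_u)\ge\E[\beta]\,w_u(T_u)=\tfrac12w_u(T_u).
\]
\end{proof}

\section{A Fixed Ball in Euclidean Space}\label{secfixed}

Call a node with $b_v=4m$ a \emph{block}. On a block $N_v$ is the Euclidean norm. There are $R^2$ blocks, where $R=\sqrt{d/(4m)}$. A point of $B$ has length at most $1$ in each block, so
\begin{equation}\label{eqradius}
|z|\le R\quad\mbox{for all }z\in B.
\end{equation}
The norm whose unit ball is the Euclidean ball of radius $R$ has a gradient of length $1/R$. The body $B$ is far from that ball, since it lies inside $[-1,1]^d$. Nevertheless its gradient is typically almost as short.

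\begin{lemma}\label{lemgrad}
If $Z$ is uniform in $B$ then $\E|\nabla N(Z)|\le2/R$.
\end{lemma}
\begin{proof}
Let $G_v$ be the mean of $|\nabla N_v|^2$ over $B_v$. At a block $G_v=1$. At a node $v$ above the blocks, the variable $\beta$ of fact \ref{factpolar} is ${\rm Beta}(m,m)$, so
\[
\E\beta^2=\frac{m+1}{2(2m+1)}\le\frac14\Bigl(1+\frac1{2m}\Bigr).
\]
By (\ref{eqchain}), independence and Jensen's inequality,
\[
G_v=2\,\E[\beta^{2-2/q_v}]\,G_{v0}\le2\,(\E\beta^2)^{1-1/q_v}G_{v0}
\le\frac12\,4^{1/q_v}\Bigl(1+\frac1{2m}\Bigr)G_{v0}.
\]
There are $\log R^2\le m$ levels above the blocks, and their exponents are $4,8,16,\dots$. The reciprocals of the exponents sum to at most $1/2$. At the root we therefore get $G\le R^{-2}\cdot2\cdot e^{1/2}\le4/R^2$.
\end{proof}

Now let $T$ be the Euclidean ball of radius $R/\Gamma$ about the origin. Lemmas \ref{lemwidth} and \ref{lemgrad} give
\[
\vol(B+T)\le e^{2d/\Gamma}\,\vol(B).
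\]
Apart from rounding, the points of $x+T$ are hashed to centers in $x+B+T$. By (\ref{eqdensity}) we expect $O(JM)\,e^{2d/\Gamma}$ centers there, while by (\ref{eqradius}) the buckets have diameter about $2R$. This is the tradeoff we want.

\begin{remark}
This calculation only concerns expectations. Two centers may share half of their coordinates, so the centers could conceivably form clumps, leaving most lists empty and a few very long. The next section rules this out.
\end{remark}

\section{Generalizing to all balls and all norms}\label{secgeneral}

\subsection{Proof of the main estimate}

We show that conditioning on the presence of some centers hardly raises the expected number of centers in a region. A new point benefits from the conditioning only if it copies whole subtrees from the given centers. So we need to know how the volume changes when some subtrees are detached.

Fix a node $v$. An \emph{antichain} is a set $A$ of nodes in the subtree of $v$, none of which is a descendant of another. Let $\pi_A$ be the projection of $\R^v$ that sets the coordinates under $A$ to zero, and let
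\[
B^A=\{z\in\R^v:\ N_v(\pi_Az)\le1,\mbox{ and }N_u(z_u)\le1\mbox{ for all }u\in A\}.
\]
By monotonicity of $N_v$, this is the product of $\pi_AB_v$ and the bodies $B_u$ with $u\in A$.

\begin{lemma}\label{lemdetach}
There is a diagonal matrix $D$ with entries in $(0,1]$ such that $DB^A\subseteq B_v$ and $\det D\ge e^{-12m|A|}$.
\end{lemma}

Thus each detached subtree adds only $O(\log d)$ bits of entropy, whatever its size. The proof is in appendix \ref{appdetach}.

\begin{lemma}\label{lemcount}
Let $T\subseteq\R^v$ be compact and convex, with $0\in T$ and all coordinates in $[-7d^2,7d^2]$. Let $x\in\R^v$, and let $S$ be the set of grid points in $x+B_v+T$. Put $X=|C_v\cap S|$ and $\mu=7Me^{b_vw_v(T)}$. Then for $0\le j<d^2$ and any $y^1,\dots,y^j\in S$,
\[
\E[X\mid y^1,\dots,y^j\in C_v]\le\mu .
\]
Consequently $\Pr[X>2\mu]\le2^{-d^2}$.
\end{lemma}
\begin{proof}
For $y\in S$, let $A(y)$ be the set of maximal nodes $u$ such that $y_u=y^i_u$ for some $i$. This is an antichain, possibly empty.

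Suppose that $A(y)=A$. At internal nodes in or below $A$, the conditioning forces $\xi_u(y_u)=1$. At any other internal node, $y_u$ differs from every $y^i_u$. It also differs from them modulo $16d^2$, since each coordinate varies by at most $2+14d^2$ over $S$. At most $d^2$ values of each $\xi_u$ are involved, so
\[
\Pr[y\in C_v\mid y^1,\dots,y^j\in C_v]=P_v\Big/\prod_{u\in A}P_u .
\]

Next we count the points with $A(y)=A$. There are at most $j^{|A|}$ choices for the coordinates under $A$. The other $b'=b_v-\sum_{u\in A}b_u$ coordinates form a grid point of $\pi_A(x+B_v+T)$. Put $T'=T+Q$. Placing disjoint cubes of side $1/M$ at these grid points shows that there are at most $M^{b'}\vol_{b'}(\pi_A(B_v+T'))$ of them, where a $0$-dimensional volume is $1$.

By (\ref{eqdensity}), $1/P_u\le M^{b_u}\vol(B_u)/M$. So the contribution of $A$ to the conditional expectation is at most
\[
\Bigl(\frac{d^2}M\Bigr)^{|A|}P_vM^{b_v}\,\vol_{b'}\bigl(\pi_A(B_v+T')\bigr)\prod_{u\in A}\vol(B_u)
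=\Bigl(\frac{d^2}M\Bigr)^{|A|}P_vM^{b_v}\,\vol(B^A+\pi_AT').
\]
Apply the matrix $D$ of lemma \ref{lemdetach}, and then parts (a) and (b) of lemma \ref{lemwidth}:
\[
\vol(B^A+\pi_AT')\le e^{12m|A|}\,\vol(B_v+D\pi_AT')\le e^{12m|A|}\,\vol(B_v)\,e^{b_vw_v(T')} .
\]
We have $d^2e^{12m}/M\le1/(8d)$, and $b_vw_v(Q)\le d^{3/2}/(2M)\le1/4$. The tree has fewer than $2d$ nodes. Summing over $A$ and using (\ref{eqdensity}) once more, the conditional expectation is at most
\[
4M\,e^{b_vw_v(T)+1/4}\Bigl(1+\frac1{8d}\Bigr)^{2d}\le4e^{1/2}Me^{b_vw_v(T)}\le\mu .
\]

Finally, for $j<d^2$,
\[
\E X^{j+1}=\sum_{y^1,\dots,y^j\in S}\Pr[y^1,\dots,y^j\in C_v]\;\E[X\mid y^1,\dots,y^j\in C_v]\le\mu\,\E X^j .
\]
Hence $\E X^{d^2}\le\mu^{d^2}$, and Markov's inequality gives the tail bound.
\end{proof}

We can now analyze the algorithm for any norm in terms of one parameter.

\begin{theorem}\label{thmmain}
Let $Z$ be uniform in $B$. Suppose that $\E\|Z\|\le1$ and $w(K)\le\kappa\le d$. Put $\Lambda_0=14e^2JM=\poly(d)$. With probability at least $1-2^{-d}$ the following hold for all $x\in\R^d$ and all $r\in[0,6]$.
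\begin{enumerate}
\item[(i)] Every list of the hashing algorithm has at most $14M$ entries.
\item[(ii)] $H(x)$ is defined, and $\|H(x)-x\|\le3$.
\item[(iii)] Each of the sets $H(x+rK)$ and $\mathcal C\cap(x+B+rK)$ has at most $\Lambda_0e^{\kappa dr}$ elements.
\end{enumerate}
\end{theorem}
\begin{proof}
We first compare $K$ with cubes. The automorphisms of the tree preserve $N$ and act transitively on the coordinates. Therefore
\[
\E|Z_i|=\frac{\E\|Z\|_1}d\ge\frac{\E N(Z)}d=\frac1{d+1}.
\]
Also $\|\nabla N(z)\|_1\|z\|_\infty\ge\langle\nabla N(z),z\rangle=N(z)\ge\|z\|_\infty$, so $\E|\partial_iN(Z)|\ge1/d$. Let $e_i$ be the $i$th unit vector. Sign symmetry and convexity give $\E|Z_i|\,\|e_i\|\le\E\|Z\|$ and $\E|\partial_iN(Z)|\,h_K(e_i)\le w(K)$. Thus $\|e_i\|\le d+1$ and $h_K(e_i)\le d^2$. As $M\ge8d^4$, we obtain
\begin{equation}\label{eqcubes}
Q\subseteq\frac1{2d^2}K,\qquad K\subseteq[-d^2,d^2]^d .
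\end{equation}

{\it No region has too many centers.}
Fix a copy, a node $v$, a grid point $\hat x$, and a multiple $s$ of $1/d^2$ in $[0,7]$. By (\ref{eqcubes}), lemma \ref{lemcount} applies to $T=sK_v$. By lemma \ref{lemwidth}(c), $b_vw_v(sK_v)\le\kappa ds$. So except with probability $2^{-d^2}$,
\begin{equation}\label{eqgood}
|C_v\cap(\hat x_v+B_v+sK_v)|\le14Me^{\kappa ds}.
\end{equation}

{\it Some guess succeeds.}
Fix a copy and a grid point $\hat x$. Let $Y$ be the number of $y\in C\cap(\hat x+B)$ with $\|y-\hat x\|\le5/2$. Consider the points $z$ with $N(z)\le1-\sqrt d/(2M)$ and $\|z\|\le2$. By Markov's inequality they fill at least a fraction
\[
\Bigl(1-\frac{\sqrt d}{2M}\Bigr)^d-\frac12\ge\frac14
\]
of $B$. Each of them rounds to a grid point of $B$ with norm at most $5/2$. So there are at least $M^d\vol(B)/4$ such grid points, and $\E Y\ge M/4$ by (\ref{eqdensity}). Lemma \ref{lemcount} with $T=\{0\}$ and $j=1$ gives $\E Y^2\le7M\,\E Y$. Hence
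\[
\Pr[Y>0]\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac1{28}.
\]
The probability that $Y=0$ in all $J=28d^2$ copies is at most $2^{-d^2}$.

{\it All points at once.}
By periodicity only $(16d^2M)^d$ grid points $\hat x$ need to be considered. We have thus listed $2^{O(d\log d)}$ bad events, each of probability at most $2^{-d^2}$. For large $d$, with probability at least $1-2^{-d}$ none of them occurs. Assume this.

Statement (i) is (\ref{eqgood}) with $s=0$. Statement (ii) holds because $Y>0$ in some copy and $\|x-\hat x\|\le1/(2d^2)$. For (iii), let $s$ be the least multiple of $1/d^2$ with $s\ge r+1/d^2$. By (\ref{eqcubes}), every point of $x+rK$ lies in $\hat x+sK$, and so does its rounding. Both sets in (iii) are therefore contained in
\begin{equation}\label{eqnear}
\mathcal C\cap(\hat x+B+sK).
\end{equation}
Since $\kappa ds\le\kappa dr+2$, (\ref{eqgood}) bounds the size of this set by $\Lambda_0e^{\kappa dr}$.
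\end{proof}

By (ii) the buckets have diameter at most $6$. A set of diameter $6/\Gamma$ lies in a ball of radius $6/\Gamma$, so for $\Gamma\ge1$ it meets at most
\begin{equation}\label{eqtradeoff}
\Lambda_0\,e^{6\kappa d/\Gamma}
\end{equation}
buckets. By (i) an evaluation tests at most $Jd(14M)^2=\poly(d)$ pairs. Any other value of $\Delta$ is handled by scaling the input. It remains to make $\kappa$ small.

\subsection{Choice of coordinates for a given norm}

\begin{proof} {\bf [of theorem \ref{thmeuclid}]}
Take $\|z\|=|z|/R$. By (\ref{eqradius}), $B\subseteq K$, so $\E\|Z\|\le1$. By lemma \ref{lemgrad}, $w(K)=R\,\E|\nabla N(Z)|\le2$. Theorem \ref{thmmain} with $\kappa=2$ gives the first three statements. Section \ref{secimpl} checks that the preprocessing and each test take polynomial time.

For the fourth statement we list a superset of (\ref{eqnear}). Run the same recursion with $B_v+sK_v$ in place of $B_v$. The projection of this body to a child $u$ lies in $B_u+sK_u$, so no center is missed. To test membership we approximate the distance from a point to the convex body $B_v$, which takes polynomial time by the ellipsoid method \cite{GLS88}. We use enough accuracy to accept all points of $B_v+sK_v$ and reject all points outside $B_v+(s+1/d^2)K_v$. By (\ref{eqgood}) each list has $O(Me^{2dr})$ entries. Testing all pairs takes $\poly(d)\,e^{4dr}$ time, where $r=6/\Gamma$.
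\end{proof}

For a general norm, we let a random rotation make $B$ look like a Euclidean ball.

\medskip
\begin{proof} {\bf [of theorem \ref{thmnorm}]}
If coordinates have to be added, take the $\ell_2$ sum with a Euclidean space. This does not change the $K$-convexity constant $\mathcal K$. Let $F$ be the matrix of fact \ref{factmm}, and call the two expectations there $\alpha$ and $\alpha^*$.

For an orthogonal matrix $U$ consider the norm $z\mapsto\|FUz\|$. Its dual norm is $g\mapsto h_K(F^{-\top}Ug)$. If $U$ is uniformly random, then (\ref{eqradius}) and lemma \ref{lemgrad} give
\[
\E_U\E_Z\|FUZ\|\le R\alpha,\qquad
\E_U\E_Z\,h_K\bigl(F^{-\top}U\,\nabla N(Z)\bigr)\le\frac{2\alpha^*}R .
\]
By Markov's inequality there is a $U$ for which both inner expectations are at most three times these bounds. The norm $\|FUz\|/(3R\alpha)$ then satisfies the hypotheses of theorem \ref{thmmain} with $\kappa=18\alpha\alpha^*=O(\mathcal K)$. Fix functions $\xi_v$ for which its conclusions hold, and hash the appropriate multiple of $(FU)^{-1}x$. The result follows from (\ref{eqtradeoff}).
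\end{proof}

\subsection{Applications to point sets}

Let a set of $n$ points in Euclidean space of dimension $d_0$ be given. A random projection \cite{JL84} maps it in $\tilde O(nd_0)$ time to dimension $d=\Theta(\log n)$. With probability $1-1/n$ it multiplies every distance in the set by a factor between $1$ and $2$. Our hash function then costs $\poly(\log n)$ time per point, and taking $d\ge\log n$ makes its failure probability at most $1/n$.

\begin{corollary}\label{corcenter}
Let $\rho>0$ and $c\ge1$ be given, and suppose that the $n$ points can be covered by $k$ balls of radius $\rho$. In $\tilde O(nd_0)$ time one can find, with probability $1-O(1/n)$, a subset of size $k\,n^{O(1/c)}\poly(\log n)$ such that every point is within $4c\rho$ of the subset.
\end{corollary}
\begin{proof}
After projection the points fall into $k$ sets of diameter at most $4\rho$. Apply theorem \ref{thmeuclid} with $\Delta=4c\rho$ and $\Gamma=c$, and keep one point from each nonempty bucket.
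\end{proof}

This reduction is from \cite{FJL25}, where the exponent is $O(1/c^{2/3})$.

The second application is to padded decompositions. In dimension $\Theta(\log n)$ a shifted grid pads balls of radius about $\Delta/\log^{3/2}n$ in near linear time. We reach radius $\Omega(\Delta/\log n)$ in near linear time. The proof runs the partitioning scheme of \cite{CKR01} on our centers, with the analysis of \cite{MN07}.

\begin{corollary}\label{corpadded}
Given $\Delta>0$, a random partition of the $n$ points with the following properties can be sampled in $\tilde O(nd_0)$ time. With probability $1-O(1/n)$ all parts have diameter at most $\Delta$. Each point lies, with probability at least $4/5-O(1/n)$, in the same part as all points within distance $\Omega(\Delta/\log n)$ of it.
\end{corollary}
\begin{proof}
Project, and use the norm $|z|/R$ with the points scaled so that $\Delta=4$. Assume that the projection and theorem \ref{thmmain} both succeed. Put $t=1/(100d)$ and $I=\lceil10\ln\Lambda_0\rceil$.

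For $y\in\mathcal C$ let $f_y(x)$ be the distance from $x$ to $y+B$. Choose $i$ uniformly from $\{0,\dots,I-1\}$. Call $y$ \emph{eligible} for a data point $x$ if the value of $f_y(x)$, computed to within $t$, is at most $(4i+3)t$. The center $H(x)$ is eligible, since $f_{H(x)}(x)\le1/(2d^2)\le t$. As $It=O(\log d/d)$, the listing procedure finds all eligible centers in $\poly(d)$ time. Order the centers found for all data points at random, and assign each point to its first eligible center. Since $B\subseteq K$, each point is within distance $2$ of its center.

Fix a data point $x$, and let $n_i$ be the number of centers with $f_y(x)\le(4i+1)t$. Those counted by $n_i$ are eligible for every data point within $t$ of $x$. Only those counted by $n_{i+1}$ can be eligible for any such point. So these points stay together with probability at least $n_i/n_{i+1}$. By the inequality of arithmetic and geometric means and theorem \ref{thmmain}(iii),
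\[
\frac1I\sum_{i<I}\frac{n_i}{n_{i+1}}\ge\Bigl(\frac{n_0}{n_I}\Bigr)^{1/I}
\ge\bigl(\Lambda_0\,e^{2d\cdot5It}\bigr)^{-1/I}\ge e^{-1/5}\ge\frac45 .
\]
\end{proof}

\section{Implementation Discussion}\label{secimpl}

The numbers $P_v$ depend only on the level of $v$. The formula in fact \ref{factpolar} gives $\vol(B_v)$ to within ten percent in polynomial time, which is enough to satisfy (\ref{eqdensity}).

A grid point of $\R^v$ modulo $16d^2$ is a string of $\ell=b_v\log(16d^2M)$ bits. We view it as an element of the field of size $2^\ell$, and store a random polynomial of degree less than $d^2$ over this field. Let $\xi_v(y)=1$ when the first $\log(1/p_v)$ bits of the value at $y$ are zero. This is possible because $p_v$ is a power of two and $1/p_v\le16M\le2^\ell$. It gives exactly the independence that we used.

The test $N_v(y-\hat x_v)\le1$ needs no approximation. Each exponent $q_v$ is an even integer, and is either equal to the exponent one level below or twice that exponent. So $N_v^{q_v}$ is computed by additions and squarings of rational numbers with $O(d\log d)$ bits. If a list ever exceeds its bound the algorithm stops and reports failure, so the time bounds hold for every choice of the random bits.

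Most of the degree of our polynomials comes from the factor $e^{12m}$. The inequality $m\ge\log d$ was used only in lemma \ref{lemgrad}. Taking $m$ close to $\eta\log d$ for a constant $\eta>0$ gives $\Lambda_0=d^{6+O(\eta)}$, and multiplies $\kappa$ by $e^{O(1/\eta)}$. This is still far from the value $\Lambda=d+1$ attained with gap $O(d^{3/2})$ in \cite{DGK21,CFJKVY22}. We also do not know how to choose the functions $\xi_v$ deterministically in polynomial time.

\section{Appendix}

\subsection{Detaching subtrees}\label{appdetach}

We prove lemma \ref{lemdetach}. Consider the nodes $u$ in the subtree of $v$ that are not strictly below a member of $A$. Let $t_u$ be the fraction of the coordinates of $u$ that lie under $A$. Let $q_u^+=\max(2,b_u/m)$, which is the exponent of the parent of $u$ if there is one. Put $\theta_u=t_u^{1/q_u^+}\le1$. We construct diagonal matrices $D_u$ on $\R^u$ such that
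\begin{equation}\label{eqinduct}
N_u(D_uz_u)\le\max\bigl(N_u((\pi_Az)_u),\ \theta_u\bigr)\quad\mbox{for all }z\in B^A.
\end{equation}
At $u=v$ this says that $D_vB^A\subseteq B_v$.

If $u\in A$ or $t_u=0$, the identity matrix will do. Otherwise $u$ is a strict ancestor of a member of $A$. Write $q=q_u$ and set
\[
s_u=2\,t_u^{1-q/q_u^+},\qquad D_u=(1+s_u)^{-1/q}\,(D_{u0}\oplus D_{u1}).
\]
Then $\theta_{u0}^q+\theta_{u1}^q=t_{u0}+t_{u1}=2t_u=s_u\theta_u^q$. Apply (\ref{eqinduct}) to the two children, raise to the power $q$, and bound each maximum by a sum. This gives
\[
N_u(D_uz_u)^q\le\frac{N_u((\pi_Az)_u)^q+s_u\theta_u^q}{1+s_u}.
\]
The right side is a weighted average of $N_u((\pi_Az)_u)^q$ and $\theta_u^q$, which proves (\ref{eqinduct}) for $u$.

For $D=D_v$ we have
\[
\ln\frac1{\det D}=\sum_u\frac{b_u}{q_u}\ln(1+s_u),
\]
where $u$ runs over the strict ancestors of members of $A$. We charge each term to the members of $A$ below $u$.

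If $b_u\le2m$, then $q_u=q_u^+=2$ and $s_u=2$, so the term is $(b_u/2)\ln3$. The sizes of these ancestors of any one node sum to at most $4m$. So each member of $A$ is charged at most $2m\ln3<2.2m$.

If $b_u\ge4m$, then $b_u/q_u=2m$, $q_u^+=2q_u$ and $s_u=2\sqrt{t_u}$. The term is at most
\[
4m\sqrt{t_u}\le4m\sum_{a\in A\ {\rm below}\ u}\sqrt{b_a/b_u}\,.
\]
Each member of $A$ is charged at most $4m\sum_{i\ge1}2^{-i/2}<9.7m$ by these terms. The total is less than $12m$ per member, as required. \hfill$\Box$

\subsection{The lower bound}\label{applower}

For completeness we recall the volume argument behind the lower bound of \cite{F20}, which applies to every norm. Suppose that $H$ is $\Gamma$-gap $\Lambda$-consistent at scale $\Delta$. Let $T$ be the open ball of radius $\Delta/(2\Gamma)$ about the origin. The closure $\bar S$ of a bucket $S$ lies in a ball of radius $\Delta$. So by the Brunn--Minkowski inequality
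\[
\vol(S+T)=\vol(\bar S+T)\ge\Bigl(1+\frac1{2\Gamma}\Bigr)^d\vol(\bar S).
\]
Each point of space lies in at most $\Lambda$ of the sets $S+T$. Sum over the finitely many buckets that meet a ball of radius $\rho$. These buckets cover the ball, and their enlargements lie in the concentric ball of radius $\rho+2\Delta$. Hence $\Lambda(\rho+2\Delta)^d\ge(1+\frac1{2\Gamma})^d\rho^d$. Letting $\rho\to\infty$ gives $\Lambda\ge(1+\frac1{2\Gamma})^d$.

\end{document}
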